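\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem*{quoted}{Theorem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A sharp criterion for whispering gallery orbits]{A sharp criterion for whispering gallery orbits in Sinai oscillator traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical model of an optically plugged atomic trap is a particle which is pulled towards a scatterer and reflected by it. For analytic data we prove that, apart from two explicit degenerate cases, motion along the scatterer is stable if and only if the normal reaction of the wall is everywhere positive. The criterion holds at all energies, including those with turning points or separatrices. In the stable case, the collisions with normal speed below $\eps$ are quasiperiodic outside a set of measure $O(e^{-c/\eps})$.
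\end{abstract}

\maketitle

\section{Introduction}

A Bose--Einstein condensate can be held in a confining potential whose center is blocked by a laser beam. The classical counterpart of this device is the Sinai oscillator \cite{EVS}: a particle with the Hamiltonian
\[
H=\tfrac12(p_x^2+p_y^2)+V(x,y),\qquad\text{for instance}\quad V=\omega_x^2x^2+\omega_y^2y^2,
\]
which is reflected elastically by a convex obstacle. The obstacle is dispersing, as in Sinai's ergodic billiards \cite{Sinai}. The force, however, may keep the particle hopping along the wall forever, and such whispering gallery orbits rule out ergodicity.

Lerman and Zharnitsky \cite{LZ} proved that these orbits exist, and have positive measure, if the energy $E$ satisfies
\begin{equation}\label{eq:LZ}
E>V_0,\qquad V_1>2k(E-V_0)>0
\end{equation}
along the entire wall. Here $V_0$ and $V_1$ are the potential and its normal derivative on the wall, and $k$ is the curvature. The two requirements compete. For a centered disk in the harmonic potential above, no energy meets both of them once the frequency ratio reaches $\sqrt2$.

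Our aim is to replace \eqref{eq:LZ} by a condition which is necessary as well as sufficient. Theorem \ref{thm:stable} shows that the first inequality can be dropped, and that $V_1>2k(E-V_0)$ is needed only on the arc which the particle can reach. The confinement estimate is uniform across critical energies, and the set not covered by invariant curves is exponentially small. Theorem \ref{thm:unstable} is the converse: failure of the strict inequality at a single point lets orbits escape. It follows that \emph{every} analytic trap with a convex potential and a positively curved scatterer around its center is non-ergodic on an interval of energies. This interval starts at the minimum of $V_0$ and ends at an explicit threshold where stability is lost.

The subject goes back to Lazutkin's caustics in convex billiards \cite{Laz} and to Mather's theorem that one flat point destroys them \cite{Mather}. Both results have versions for convex curves on Riemannian surfaces \cite{DC}. If $E>\max V_0$, the Jacobi metric turns our problem into a billiard of that kind, and \eqref{eq:LZ} makes the wall strictly convex. This approach was recently used for two-center billiards in \cite{BT}. If $E\le\max V_0$, the Jacobi metric degenerates on the wall, and arclength can no longer serve as time, as it does in \cite{LZ}. At a critical value of $V_0$ the set of grazing states is not even a manifold. We know of no earlier criterion covering these cases.

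We borrow several tools. The interpolating Hamiltonian of a billiard map is due to Marvizi and Melrose \cite{MM}. Exponentially accurate averaging, and its use in KAM measure estimates, are due to Neishtadt \cite{N81,N84}, and such averaging was applied to analytic convex billiards in \cite{MRT}. We carry it out by finite differences, following Gelfreich and Vieiro \cite{GV}. The converse follows Mather's strategy. The main new ingredient is a vector field (Lemma \ref{lem:Y}) whose orbits are twisted by the collision map all the way down to the grazing set, however degenerate its singularities are. It is used in both directions of the criterion. In the last section we find the exact stability ranges for the three examples of \cite{LZ}.

\section{Model and main results}

Let $\Gamma$ be a simple closed analytic curve and let $V$ be analytic near $\Gamma$. The particle moves on one side of $\Gamma$. Let $r\ge0$ be the distance to $\Gamma$, $s$ the arclength, and $k(s)$ the curvature, taken positive when the particle is outside a convex scatterer. No convexity is assumed until Corollary \ref{cor:threshold}. Denote by $u=\dot r$ and $p$ the momenta conjugate to $r$ and $s$, and put $z=(s,p)$. Then
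\[
H=\frac{u^2}{2}+W(r,z),\qquad W=\frac{p^2}{2(1+k(s)r)^2}+V_0(s)+rV_1(s)+O(r^2),
\]
and a collision changes the sign of $u$. By an orbit we mean a solution whose collisions are all transversal. Set
\[
h(z)=W(0,z)=\frac{p^2}{2}+V_0(s),\qquad N(z)=W_r(0,z)=V_1(s)-k(s)p^2 .
\]
Thus $h$ is the Hamiltonian of a bead sliding on $\Gamma$, and $N$ is the normal reaction of the wall.

Fix an energy $E$ with $V_0\not\equiv E$ and put $\eta=E-h$. The grazing set $\{\eta=0\}$ has finitely many components and contains finitely many critical points of $h$. Let $G$ be one component. It may be a rotation around $\Gamma$, an oscillation between two turning points, a union of equilibria and separatrices, or a single point. On $G$ we have $N=V_1-2k(E-V_0)$. We also regard $G$ as a subset of the phase space, with $r=u=0$.

Fix a compact neighborhood $\mathcal D$ of $G$ in the $z$-cylinder which meets no other component. A collision of energy $E$ near $G$ is described by a point $z\in\mathcal D$ with $\eta(z)>0$, the outgoing normal velocity being $u=\sqrt{2\eta}$. The collision map $P$ sends it to the next collision.

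We write $\alpha=p\,ds$, $\omega=d\alpha$ and $X_f=f_p\partial_s-f_s\partial_p$, so that $\omega(X_f,\cdot)=-df$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{theorem}\label{thm:stable}
Suppose that $N>0$ on $G$. There are $\eps_0,c,C>0$ such that the following holds for $0<\eps<\eps_0$.
\begin{enumerate}
\item[(a)] Every orbit with $\dist(z(0),G)\le\eps_0$, $r(0)\le\eps^2$ and $|u(0)|\le\eps$ exists for all time and satisfies $r(t)\le C\eps^2$, $|u(t)|\le C\eps$. Its energy need not equal $E$.
\item[(b)] If such an orbit has energy $E$, its collisions $(z_n,u_n)$ satisfy
\[
\left|\frac{u_n^3/N(z_n)}{u_0^3/N(z_0)}-1\right|\le Cu_0^2\qquad\text{for all }n\in\Z .
\]
\item[(c)] At energy $E$, the set $\{z\in\mathcal D:0<u\le\eps\}$ is covered, up to area $Ce^{-c/\eps}$, by closed invariant curves on which $P$ is conjugate to an irrational rotation.
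\end{enumerate}
\end{theorem}

Unless $G$ is a point, the set in (c) has area at least $c\eps^2$. Hence the exceptional part is also exponentially small in relative measure.

\begin{proof}
We approximate $P$ by a Hamiltonian flow with an error $e^{-c/\eps}$ and show that this flow has twist. Action-angle variables may degenerate near $G$, but we shall see that they cost only a factor $e^{o(1/\eps)}$.

\medskip\noindent
{\bf Interpolation of the collision map.}
The first lemma is stated locally, because we shall need it again when $N$ has zeros.

\begin{lemma}\label{lem:interp}
Let $K\subset G$ be a compact set on which $N>0$, let $K_\varrho$ denote its complex $\varrho$-neighborhood, and let $A>1$. There is $\varrho>0$ such that for every small $\eps$ there is a function $\beta$, holomorphic on $K_{2\varrho}\cap\{|\eta|<4A\eps^2\}$ and real at real points, with the following properties.
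\begin{enumerate}
\item[(i)] $\beta=\log\big(2^{5/2}/(3N)\big)+O(\eta)$, and the first two derivatives of $\beta$ are bounded, uniformly in $\eps$.
\item[(ii)] Let $J=\eta^{3/2}e^{\beta}$ and let $\Phi^t$ be the flow of $Z=-X_J$. Then $|P-\Phi^1|\le e^{-c/\eps}$ on $K_\varrho\cap\{|\eta|<2A\eps^2,\ \re\eta>0\}$.
\end{enumerate}
The same constants serve for the energy $E+w$, with $\eta$ replaced by $\eta+w$.
\end{lemma}

\begin{proof}
We let the energy vary, so that $(z,u)$ are independent coordinates on $\{r=0\}$ and $H=u^2/2+h(z)$. The free solution starting at $(z,u)$ has $r(t)/t=u-Nt/2+O(t^2)$. By the implicit function theorem it returns to $r=0$ at a time $\tau=2u/N+O(u^2)$, which is holomorphic near $K\times\{0\}$. So $P(z,u)=(z(\tau),-u(\tau))$ is holomorphic there, preserves $H$, and has the form
\begin{equation}\label{eq:nearid}
P(z,u)=\big(z+O(u),\ u+O(u^2)\big).
\end{equation}
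If $S=\int(u\,dr+p\,ds)$ is the action of the flight, the first variation formula gives
\begin{equation}\label{eq:exact}
P^*\alpha-\alpha=dS-\tau\,dH .
\end{equation}
In particular, $P$ is exact and area-preserving at each fixed energy.

By \eqref{eq:nearid}, the operator $\Delta f=f\circ P-f$ raises the order of vanishing in $u$. Hence $X=\log(1+\Delta)$ is well defined on formal power series in $u$. Being the logarithm of a unipotent automorphism, it is a derivation, that is, a formal vector field, and $P^n=\exp(nX)$.

Let $\tau_n$ and $S_n$, $n\in\Z$, be the time and the action accumulated over $n$ flights. Their Taylor coefficients in $u$ are polynomials in $n$; for example $\tau_n=\sum_{i\ge0}\binom{n}{i+1}\Delta^i\tau$. Differentiate the identity $(P^n)^*\alpha-\alpha=dS_n-\tau_n\,dH$ with respect to $n$ at $n=0$. Cartan's formula gives
\begin{equation}\label{eq:formal}
\omega(X,\cdot)=d\hat J-\theta\,dH,\qquad
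\theta=\sum_{i\ge0}\frac{(-1)^i}{i+1}\Delta^i\tau=\sum_{j\ge1}\theta_j(z)u^j,
\end{equation}
where $\hat J=\partial_nS_n|_{n=0}-\alpha(X)$ vanishes at $u=0$, and $\theta_1=2/N$. Iterating $P$ from $(z,-u)$ retraces the past collisions of $(z,u)$. Therefore $\tau_n(z,-u)=\tau_{-n}(z,u)$, and $\theta$ is odd in $u$.

The $du$-component of \eqref{eq:formal} reads $\hat J_u=u\theta$. The other components, together with $XH=0$, determine $X$:
\begin{equation}\label{eq:X}
\hat J=\sum_j\frac{\theta_j u^{j+2}}{j+2},\qquad
\dot z=\theta X_h-X_{\hat J},\qquad \dot u=u^{-1}dh(X_{\hat J}).
\end{equation}
Here $X_{\hat J}$ is computed with $u$ frozen.

In the estimates below we shrink the complex neighborhood of $K$ finitely many times. By \eqref{eq:nearid}, the first $j$ iterates of $P$ are defined for $|u|\le c/j$, so $|\Delta^i\tau|\le C2^i$ there for $i\le j$. Only the terms with $i<j$ contribute to $\theta_j$. Cauchy's inequality yields
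\begin{equation}\label{eq:gevrey}
|\theta_j|\le(Cj)^j .
\end{equation}
Keep only the terms with $j\le m$ in \eqref{eq:X}, and call the resulting function and vector field $J_m$ and $X_m$. By \eqref{eq:gevrey}, $X_m$ satisfies $\dot z=O(u)$, $\dot u=O(u^2)$ on a disk $|u|\le c_1/m$, uniformly in $m$. After decreasing $c_1$, its time-one map is thus holomorphic and uniformly bounded on this disk. It agrees with $P$ through order $u^m$, so the Schwarz lemma gives
\[
|P-\exp X_m|\le C\,(m|u|/c_1)^{m+1}.
\]
Take $m=\lfloor c_2/\eps\rfloor$ with $c_2$ small. The right side is then at most $e^{-c/\eps}$ for $|u|^2\le8A\eps^2$.

The field $X_m$ preserves $H$. Put $J(z)=J_m(z,\sqrt{2\eta(z)})$. Since $u\,du=-dh$ on an energy level, the restriction of $X_m$ to the level is $-X_J$. This proves (ii). As $\theta$ is odd,
\[
J=\frac{2(2\eta)^{3/2}}{3N}\Big(1+\sum_{1\le i<m/2}a_i(z)\eta^i\Big),\qquad |a_i|\le(Ci)^{2i}.
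\]
If $c_2$ is small, then $(Ci)^2|\eta|\le1/4$ for every index in this sum. The sum is therefore $O(\eta)$, and its derivatives of order at most two in $(z,\eta)$ are bounded by $C\sum i^64^{-i}$. This proves (i). The energy entered only through the substitution $u^2=2\eta$, which proves the last assertion.
\end{proof}

\noindent
{\bf Twist near a singular level.}
The next lemma makes no assumption on $N$.

\begin{lemma}\label{lem:Y}
For every small $\kappa>0$ there is a smooth vector field $Y$ on a neighborhood of $G$ such that
\[
Y\eta=\eta,\qquad |Y|\le C\kappa,\qquad |DY|\le C,\qquad \dv Y\le1+C\kappa,
\]
with $C$ independent of $\kappa$. Outside the $\kappa$-disks around the critical points of $h$ on $G$, the field $Y$ is parallel to $\nabla\eta$.
\end{lemma}

\begin{proof}
Away from the critical points let $Y_0=\eta\nabla\eta/|\nabla\eta|^2$. Then $Y_0\eta=\eta$, and on $G$ we have $Y_0=0$, $|DY_0|=1$ and $\dv Y_0=1$.

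Place a critical point at $z=0$. The function $U=E-V_0$ has a zero of finite order $d\ge2$ at $s=0$. The field
\[
Y_1=\frac{U}{U'}\,\partial_s+\frac p2\,\partial_p=\Big(\frac sd+O(s^2)\Big)\partial_s+\frac p2\,\partial_p
\]
is analytic. It satisfies $Y_1\eta=U-p^2/2=\eta$ and $\dv Y_1=\frac1d+\frac12+O(s)\le1+O(s)$.

Let $\chi=\chi_0(|z|/\kappa)$, where $\chi_0$ is smooth, nonincreasing, equal to $1$ near $0$ and equal to $0$ on $[1,\infty)$. Near each critical point put $Y=\chi Y_1+(1-\chi)Y_0$, and elsewhere put $Y=Y_0$. Since $Y_1$ points away from the origin, $Y_1\chi\le0$. Hence on $G$
\[
\dv Y=\chi\dv Y_1+1-\chi+Y_1\chi\le1+C\kappa .
\]
On $G$ we also have $|Y|\le C\kappa$ and $|DY|\le C$, because $|Y_1||\nabla\chi|\le C$. By continuity these bounds hold near $G$ with $C$ doubled.
\end{proof}

With $J$ from Lemma \ref{lem:interp} we have $YJ=(\frac32+Y\beta)J$ and $|Y\beta|+|Y(Y\beta)|\le C\kappa$. Fix $\kappa$ small. Then $Y_*=Y/(\frac32+Y\beta)$ satisfies
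\[
Y_*J=J,\qquad
\dv Y_*=\frac{\dv Y}{\frac32+Y\beta}-\frac{Y(Y\beta)}{(\frac32+Y\beta)^2}\le\frac34 .
\]
The Lie derivative of $\omega(Z,\cdot)=dJ$ along $Y_*$ gives $[Y_*,Z]=(1-\dv Y_*)Z$. Consequently, for $t\ge0$,
\begin{equation}\label{eq:shear}
D\Phi^t\,Y_*=Y_*+b(t)Z,\qquad b(t)=\int_0^t(1-\dv Y_*)\circ\Phi^{t'}dt'\ge\frac t4,
\end{equation}
where the fields on the right are evaluated at the image point.

Now take $K=G$ and consider the shell
\[
\mathcal S=\{z\in\mathcal D:\ \eps^2/A\le\eta\le A\eps^2\}.
\]
We choose $A$ so large that $J<\eps^3/100$ on its lower boundary and $J>100\eps^3$ on its upper boundary. Since $\eta$ and $J$ increase along $Y$, each component of $\mathcal S$ is an annulus, in which each level of $J$ between these two values is a single closed orbit of $Z$.

Fix a component and let $1/\rho(J)$ be the period of this orbit. The area $I$ between levels satisfies $dI=dJ/\rho$. Differentiate $\Phi^{1/\rho(J(z))}(z)=z$ along $Y_*$. By \eqref{eq:shear} we get $J\frac{d}{dJ}(1/\rho)=-b(1/\rho)$, so that
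\begin{equation}\label{eq:twist}
J\frac{d\rho}{dJ}\ge\frac\rho4 .
\end{equation}

\medskip\noindent
{\bf Action-angle variables.}
We first bound the period. For fixed $s$, the section of $\mathcal S$ has length $O(\eps)$, and it has length $O(\eps^{3/2})$ if $|E-V_0(s)|\ge\eps$. The measure of the remaining values of $s$ tends to zero with $\eps$, because $V_0$ is analytic and $V_0\not\equiv E$. So $\mathcal S$ has area $o(\eps)$, and this holds uniformly for energies near $E$.

Let $J_0\in[\eps^3/10,10\eps^3]$. As $\rho$ is increasing, the region $J_0/2\le J\le J_0$ has area at least $J_0/(2\rho(J_0))$. Together with \eqref{eq:twist}, this shows that at $J=J_0$
\begin{equation}\label{eq:period}
\frac1\rho=o(\eps^{-2}),\qquad \frac{d\rho}{dI}\ge\frac{\rho^2}{4J}\ge c\eps .
\end{equation}

The function $\zeta=J^{2/3}=\eta e^{2\beta/3}$ has two bounded derivatives on a complex $c\eps^2$-neighborhood of $\mathcal S$. Also $|\nabla\zeta|\ge c\eps^2$ on $\mathcal S$, since $Y_*\zeta=\frac23\zeta$. Let $\psi^t$ be the flow of $-X_\zeta$. Its period is $T=3\sqrt\zeta/(2\rho)$, and on the level $\zeta_0=J_0^{2/3}$
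\[
c\le T=o(1/\eps).
\]
The upper bound is \eqref{eq:period}, and the lower bound holds because $|\ddot z|\le C|\dot z|$ along this flow.

Let $M$ denote quantities of size $e^{o(1/\eps)}$, uniformly in $J_0$, which may grow from line to line. Both $e^{CT}$ and the powers of $1/\eps$ are of this size. Choose a complex line normal to the curve $\zeta=\zeta_0$ at one of its points, and parametrize it locally as $\gamma(\zeta)$ by the value of $\zeta$. By Gronwall's inequality, the map $(t,\zeta)\mapsto\psi^t\gamma(\zeta)$ is holomorphic, with values in the above neighborhood of $\mathcal S$, for
\[
|\re t|\le2T(\zeta_0),\qquad |\im t|\le1/M,\qquad|\zeta-\zeta_0|\le1/M .
\]
Its Jacobian has modulus one, and by Cauchy's inequalities its first two derivatives are at most $M$. It therefore has local inverses on balls of radius $1/M$, with derivatives at most $M$. Applying the inverse near $(0,\zeta_0)$ to $\psi^{T(\zeta_0)}\gamma(\zeta)$ continues $T(\zeta)$ holomorphically to $|\zeta-\zeta_0|\le1/M$, with $|T'|\le M$.

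Put $x=t/T(\zeta)\in\T=\mathbb R/\Z$ and $I=\int_{\zeta_0}^\zeta T\,d\zeta$. These coordinates preserve area. We now regard $\rho$ as a function of $I$. By Lemma \ref{lem:interp}, the collision map on $|\im x|,|I|\le1/M$ is
\begin{equation}\label{eq:map}
x_1=x+\rho(I)+f(x,I),\qquad I_1=I+g(x,I),\qquad |f|+|g|\le\delta:=e^{-c/\eps},
\end{equation}
where a factor $M$ has been absorbed by decreasing $c$. Moreover $|\rho'|,|\rho''|\le M$ and $\rho'(0)\ge1/M$.

\medskip\noindent
{\bf Invariant curves.}
We use the KAM theorem with measure estimate, due to Lazutkin and P\"oschel, for one fixed unperturbed map. See \cite{LazBook,Poschel}, and \cite{Shang} for P\"oschel's theorem in the setting of maps.

\begin{quoted}[KAM]
There are an integer $l$ and $\nu_0,C>0$ with the following property. Let $F$ be a smooth exact area-preserving map on $\T\times[-4,4]$ whose $C^l$ distance from $(x,y)\mapsto(x+y,y)$ is at most $\nu\le\nu_0$. Then $\T\times[-3,3]$ is covered, up to area $C\sqrt\nu$, by invariant curves on which $F$ is conjugate to an irrational rotation. Each curve is the graph of a $C^1$ function with oscillation less than $1/10$.
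\end{quoted}

We apply it to a high iterate of $P$. Let $n=\lceil\delta^{-1/3}\rceil$, let $y_0$ be the fractional part of $n\rho(0)$, and set $y=y_0+n\rho'(0)I$. Suppose that $|\re y|\le5$ and $|\im x|,|\im y|\le1/(4M)$, so that $|I|\le7M/n$. By induction on $j\le n$, the iterates stay in the domain of \eqref{eq:map} and satisfy
\[
|I_j-I|\le j\delta,\qquad |x_j-x-j\rho(0)-j\rho'(0)I|\le jM|I|^2+j^2M\delta+j\delta .
\]
Thus, in the variables $(x,y)$, the map $P^n$ differs from $(x+y,y)$ by $O(M^3\delta^{1/3})$. By Cauchy's inequalities the $C^l$ distance on the real domain is at most $\nu=\delta^{1/4}$ for small $\eps$. The map $P^n$ is exact by \eqref{eq:exact}, so the theorem applies.

Each resulting curve $\mathcal C$ is invariant under $P$ itself. Indeed, $P\mathcal C$ meets $\mathcal C$ by exactness. The intersection is closed and $P^n$-invariant, and all $P^n$-orbits in $\mathcal C$ are dense in $\mathcal C$. Hence $P\mathcal C=\mathcal C$. Furthermore, $P|_{\mathcal C}$ commutes with the irrational rotation $P^n|_{\mathcal C}$, so it is an irrational rotation in the same parameter.

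We have shown that every level $J=J_0$ is the middle of a band $|y-y_0|\le1$ in which invariant curves cover all but a fraction $C\delta^{1/8}$ of the area. Finitely many bands cover $\{\eps^3/10\le J\le10\eps^3\}$ with multiplicity at most two. So the uncovered area in this set is at most $Ce^{-c/\eps}$. Since
\begin{equation}\label{eq:J}
J=\frac{2u^3}{3N}\big(1+O(u^2)\big),
\end{equation}
summation over the scales $2^{-j}C\eps$, $j\ge0$, proves (c).

For (b), use the scale $\eps^3=2u_0^3/(3N(z_0))$ and take $J_0=J(z_0)$. The band contains an invariant curve on each side of $z_0$, and the annulus between them is invariant. Along the whole orbit, $J$ therefore varies by at most $M/n$, which is exponentially small. Now (b) follows from \eqref{eq:J}.

\medskip\noindent
{\bf Nearby energies.}
To prove (a), consider the energy $E+w$ with $|w|$ small, and define the shell by means of $\tilde\eta=\eta+w$. Call the scale $\eps$ admissible if $w\le\eps^2/(2A)$ or $w\ge2A\eps^2/\kappa$. On an admissible shell the function $q=\tilde\eta/\eta$ satisfies $-\kappa\le q\le2$ and $Yq=1-q$. For $\tilde Y=qY$ we obtain
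\[
\tilde Y\tilde\eta=\tilde\eta,\qquad
\dv\tilde Y=1+q(\dv Y-1)\le1+C\kappa,\qquad
|\tilde Y|+|\tilde Y(\tilde Y\beta)|\le C\kappa .
\]
No other properties of $Y$ were used above. Hence, if $\kappa$ was fixed small enough, every component of every small admissible shell contains an invariant curve close to $J=\eps^3$, uniformly in $w$.

An orbit of $P$ cannot cross these curves from below. By \eqref{eq:nearid}, one collision changes $\tilde\eta$ by a factor $1+O(u)$, so the orbit cannot jump over the lower part of the shell. That part, in each component, is connected, and its image avoids the invariant curve and contains points below it.

An initial condition as in (a) has $\ddot r\le-c$. It therefore belongs to a flight which began with $0<u\le C\eps$. If $L$ is a large constant, at least one of the scales $L\eps$, $L^2\eps$ is admissible, and its curves lie above this collision. So $u_n\le C\eps$ for all $n$, and all flights have height at most $C\eps^2$. Finally, $u_{n\pm1}\ge u_n-Cu_n^2$, so the sum of the flight times diverges in both directions. The orbit thus exists for all time.
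\end{proof}

We turn to the converse. The delicate case is $\min_GN=0$, when every individual flight near $G$ is still short and escape takes many collisions.

\begin{theorem}\label{thm:unstable}
Suppose that $\nabla V\ne0$ on the part of $\Gamma$ over which $G$ lies, and that $N\not\equiv0$ on $G$. If $\min_GN\le0$, there is $r_0>0$ such that every neighborhood of $G$ contains an initial condition of energy $E$ whose orbit reaches $r=r_0$.
\end{theorem}

\begin{proof}
If $N(z_*)<0$ at some $z_*\in G$, the free solution through $z_*$ has $r=-N(z_*)t^2/2+O(t^3)$, and we start on it at a small time $t>0$.

Assume from now on that $N\ge0$ on $G$ and $N(z_*)=0$. By analyticity, $N$ has finitely many zeros on $G$. None of them is a critical point of $h$, since $p=V_0'=N=0$ would give $\nabla V=0$. Let $K$ be the part of $G$ within a small fixed distance of the critical points, so that $N>0$ on $K$. Take $Y$ from Lemma \ref{lem:Y}, with $\kappa$ much smaller than this distance.

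For small $\eta_0$, let $\mathcal A$ be the component of $\{z\in\mathcal D:0<\eta<\eta_0\}$ adjacent to $z_*$. It is an annulus foliated by orbits of $Y$, which we call verticals. Label them by $x\in\T$, increasing in the direction of $X_h$. Then $(x,\eta)$ are coordinates on $\mathcal A$.

\medskip\noindent
{\bf The collision map is a twist map.}
We claim that for small $\eta$ the maps $P^{\pm1}$ are smooth, that they move points by a distance tending to zero with $\eta$, and that
\begin{equation}\label{eq:monotone}
\partial(x\circ P)/\partial\eta>0 .
\end{equation}
Near $K$ the first two claims follow from \eqref{eq:nearid}. Apply Lemma \ref{lem:interp} with $\eps^2=\eta(z)$. By Cauchy's inequalities, $P$ is exponentially $C^1$-close to $\Phi^1$ at $z$. As $\omega(Z,Y_*)=J$, formula \eqref{eq:shear} gives
\[
\omega\big(DP\,Y_*(z),Y_*(Pz)\big)\ge J/4-Ce^{-c/\eps}>0 .
\]
This is \eqref{eq:monotone}, because $\omega(\cdot,Y)$ is a positive multiple of $dx$: it vanishes on $Y$, and $\omega(X_h,Y)=\eta$.

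Near any other point of $G$ the verticals are gradient lines of $\eta$. They extend across $G$ as the levels of a smooth local function $\phi$ with $X_h\phi>0$. The equation $H=E$ can be solved for $\eta$ as a smooth function of $(\phi,r,u^2)$, with $\eta=O(|r|+u^2)$. Taking $\phi$ as time, we get
\begin{equation}\label{eq:reduced}
r'=u/v,\qquad u'=-W_r/v,\qquad W_r=N_G(\phi)+O(|r|+u^2).
\end{equation}
Here $N_G\ge0$ is the restriction of $N$ to $G$, and both $v=\dot\phi\ge c$ and $W_r$ are even in $u$.

No solution of \eqref{eq:reduced} with $r\ge0$ on an interval can have $r=u=0$ at an endpoint. Indeed, $F=r+\max(u,0)$ satisfies $F'\le CF$ almost everywhere. If $F$ vanishes at the left endpoint, then $r\equiv0$, so $u\equiv0$ and $N_G\equiv0$ on the interval, which is impossible. For the right endpoint use $r+\max(-u,0)$ and reverse the time.

It follows that all landings are transversal. It also follows that the duration of a flight tends to zero with its initial normal velocity, since otherwise a limit of flights would be a solution of the excluded kind. This is uniform by compactness, and the same holds in backward time.

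A variation $(\xi,\upsilon)=(\delta r,\delta u)$ at fixed $\phi$ solves a linear system with bounded coefficients
\begin{equation}\label{eq:var}
\xi'=a_{11}\xi+a_{12}\upsilon,\qquad \upsilon'=a_{21}\xi+a_{22}\upsilon,\qquad a_{12}\ge c .
\end{equation}
Moving the initial collision up its vertical corresponds to the initial data $(0,1)$. During a short flight $\upsilon$ stays close to $1$, and $\xi$ is small and positive. The landing point moves by $\delta\phi=v\xi/|u|>0$. This proves \eqref{eq:monotone}. Area preservation follows from \eqref{eq:exact}, which is valid for any transversal flight.

\medskip\noindent
{\bf Birkhoff's graph theorem.}
We use the following classical result; see \cite[Chapter I]{Herman} and \cite{Mather}. It is often stated for a diffeomorphism of the whole cylinder, but its proof involves the map only near the closure of $\mathcal U$.

\begin{quoted}[Birkhoff]
Let $P:\T\times(0,b)\to\T\times(0,\infty)$ be a $C^1$ embedding which preserves the orientation, the lower end and a finite smooth area, and which satisfies \eqref{eq:monotone}. Let $\mathcal U=P\mathcal U$ be an open set homeomorphic to an annulus, with $\T\times(0,b_1)\subset\mathcal U\subset\T\times(0,b_2)$ and $0<b_1<b_2<b$. Then the boundary of $\mathcal U$ is the graph of a continuous function on $\T$.
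\end{quoted}

Suppose that Theorem \ref{thm:unstable} fails. Since $\ddot r$ is bounded, a collision with a small normal velocity $u$ is followed by a flight of height at least $cu^2$. So for every small $\eta_1$ there is $\eta_2>0$ such that all forward iterates of $B=\mathcal A\cap\{\eta<\eta_2\}$ lie in $\{\eta<\eta_1\}$.

The set $\bigcup_{j\ge0}P^jB$ is open and connected, and $P$ maps it onto a subset of the same area. The interior of its closure is therefore invariant. Adding the compact components of the complement, we obtain an invariant open annulus $\mathcal U$. By Birkhoff's theorem its boundary is an invariant graph $\mathcal C\subset\{0<\eta\le\eta_1\}$. The map $P$ preserves each side of $\mathcal C$, and hence the cyclic order on $\mathcal C$.

\medskip\noindent
{\bf Reflection at a zero of $N$.}
Let $z_1\in\mathcal C$ lie on the vertical which ends at $z_*$, and put $z_0=P^{-1}z_1$, $z_2=Pz_1$. Move $z_0$ up its vertical and follow the variation \eqref{eq:var}. Just before the collision at $z_1$, the value $\xi^-$ is small and positive, $\upsilon^-$ is close to $1$, and $\delta\phi_1=v\xi^-/u_1>0$. Differentiating the reflection law gives
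\[
\xi^+=-\xi^-,\qquad \upsilon^+=-\upsilon^-+\frac{2N(z_1)}{u_1}\,\xi^- .
\]
On this vertical $N(z_1)=O(\eta(z_1))=O(u_1^2)$, so $\upsilon^+$ is close to $-1$ if $\eta_1$ is small. By \eqref{eq:var}, $\xi$ stays negative during the second flight. Hence $\delta\phi_2<0$.

On the other hand, the displaced point $\tilde z_1$ lies above $\mathcal C$, and $x(\tilde z_1)>x(z_1)$. Let $\hat z$ be the point of $\mathcal C$ on the same vertical as $\tilde z_1$. By \eqref{eq:monotone} and the preservation of order,
\[
x(P\tilde z_1)>x(P\hat z)>x(z_2).
\]
This gives $\delta\phi_2\ge0$, a contradiction.
\end{proof}

Theorems \ref{thm:stable}(a) and \ref{thm:unstable}, together with conservation of energy, give the criterion.

\begin{cor}\label{cor:iff}
Under the two standing hypotheses of Theorem \ref{thm:unstable}, the set $G$ is Lyapunov stable in the full phase space if and only if $V_1>2k(E-V_0)$ at every point of $G$.
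\end{cor}

\begin{rmk}
The excluded cases can be stable although $N$ vanishes. If $V$ has a strict local minimum at a point of $\Gamma$, the corresponding rest state is stable and $N=0$ there. If $\Gamma$ is the unit circle, $V=(x^2+y^2)/2$ and $E=1$, then the wall is itself a free trajectory and $N\equiv0$ on $G$. Here stability follows from the conservation of energy and angular momentum.
\end{rmk}

For the traps considered in \cite{LZ}, the criterion reduces to a single threshold.

\begin{cor}\label{cor:threshold}
Let $V$ be convex, with $V(0)=0$ and $V>0$ elsewhere. Let the particle move outside a scatterer with $k>0$ which contains the origin in its interior. Put
\[
E_0=\min_sV_0,\qquad E_*=\min_s\Big(V_0+\frac{\max(V_1,0)}{2k}\Big).
\]
Then $E_0<E_*$. For $E_0<E<E_*$, Theorem \ref{thm:stable} applies to every grazing component, and the energy level is not ergodic. For $E\ge E_*$ some component is unstable, unless $V_0+V_1/(2k)\equiv E$.
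\end{cor}

\begin{proof}
By convexity, $\nabla V(\mathbf q)\cdot\mathbf q\ge V(\mathbf q)>0$ at every $\mathbf q\in\Gamma$. In particular $\nabla V\neq0$ on $\Gamma$. At a minimum of $V_0$ we have $\nabla V=V_1\mathbf n$, where the outer normal satisfies $\mathbf n\cdot\mathbf q>0$. So $V_1>0$ there, and $E_*>E_0$.

The inequality $E\ge E_*$ means exactly that some $s$ has both $V_0\le E$ and $V_1\le2k(E-V_0)$, that is, $N\le0$ somewhere on $\{h=E\}$. The two theorems now apply. For $E_0<E<E_*$ at least one component is not a point, and the annuli between its invariant curves generate disjoint invariant sets of positive measure.
\end{proof}

Above $E_*$ there may still be elliptic islands, and we make no claim of ergodicity there.

\section{Applications}

We now compute the threshold in the three examples of \cite{LZ}. An energy is called stable if all its grazing components are stable. In each example $V_1>0$ and the function
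\[
Q=V_0+\frac{V_1}{2k}
\]
is not constant. By Corollary \ref{cor:threshold}, an energy $E>E_0$ is then stable if and only if $E<\min Q$. Every such energy level is non-ergodic and satisfies all the conclusions of Theorem \ref{thm:stable}.

\subsection{Centered disk in an anisotropic harmonic potential}

\begin{theorem}
Let $V=\omega_x^2x^2+\omega_y^2y^2$ with $0<\omega_x<\omega_y$, and let the scatterer be the disk of radius $a$ centered at the origin. An energy $E>a^2\omega_x^2$ is stable if and only if $E<2a^2\omega_x^2$.
\end{theorem}

\begin{proof}
We have $k=1/a$, and $V_1=2V_0/a$ by homogeneity. So $Q=2V_0$, while $\min V_0=a^2\omega_x^2$.
\end{proof}

The range obtained in \cite{LZ} is $a^2\omega_y^2<E<2a^2\omega_x^2$, which is empty for $\omega_y\ge\sqrt2\,\omega_x$. The true range does not depend on $\omega_y$. If $\omega_y<\sqrt2\,\omega_x$, it contains the separatrix energy $a^2\omega_y^2$.

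\subsection{Displaced disk in a linear potential}

\begin{theorem}
Let $V=\mu\sqrt{x^2+y^2}$ with $\mu>0$, and let the scatterer be a disk of radius $a$ whose center is at distance $d$ from the origin, where $0<d<a$. An energy $E>\mu(a-d)$ is stable if and only if
\[
\frac E\mu<
\begin{cases}
\frac32a-d, & d\le\frac23a,\\[3pt]
\frac12\sqrt{5(a^2-d^2)}, & d\ge\frac23a .
\end{cases}
\]
\end{theorem}

\begin{proof}
The distance $R$ from the origin to a point of the wall satisfies $R^2=a^2+d^2+2ad\cos(s/a)$ and ranges over $[a-d,a+d]$. We have $V_0=\mu R$ and $V_1=\mu(a+d\cos(s/a))/R$. Therefore
\[
Q=\frac\mu4\Big(5R+\frac{a^2-d^2}{R}\Big).
\]
This convex function of $R>0$ is smallest at $R=\sqrt{(a^2-d^2)/5}$. That point lies in the range of $R$ exactly when $d\ge2a/3$. Otherwise the minimum is attained at $R=a-d$.
\end{proof}

The result of \cite{LZ} for this example requires $a^2>4d^2+5ad$, which forces $d<0.18a$.

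\subsection{Elliptic scatterer in a linear potential}

\begin{theorem}
Let $V=\mu\sqrt{x^2+y^2}$ with $\mu>0$, and let the wall be the ellipse $x^2/a^2+y^2/b^2=1$ with $a>b>0$. An energy $E>\mu b$ is stable if and only if $E<\mu\big(a+\frac{b^2}{2a}\big)$.
\end{theorem}

\begin{proof}
Let $R\in[b,a]$ be the distance from the origin to a point of the wall, and put $\ell=\sqrt{a^2+b^2-R^2}$. Then $k=ab/\ell^3$ and $V_1=\mu ab/(R\ell)$. As in \cite{LZ}, this gives
\[
Q=\frac\mu2\Big(R+\frac{a^2+b^2}{R}\Big).
\]
This function decreases on $[b,a]$, so its minimum is at $R=a$.
\end{proof}

Thus the upper bound found in \cite{LZ} is sharp, and instability occurs already at the endpoint. The lower bound $\mu a$ given there can be replaced by the ground energy $\mu b$.

\end{document}
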